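\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,times}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{W^{\mu}_{G(\cdot)}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\newtheorem{Th}{Theorem}[section]
\newtheorem{pro}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{rma}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The sharp range of Wolff potential estimates for equations with generalized Orlicz growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We prove two-sided Wolff potential estimates for supersolutions, possibly of infinite energy, of quasilinear equations with generalized Orlicz growth between the powers $p$ and $q$. Under an a priori Lebesgue or energy bound and the matching continuity condition, we remove all restrictions on $q-p$. Without an a priori bound, we prove the estimates at small scales under the condition $(A_{1,n/\theta})$, provided that $\theta\ge1$ and $(q-p)\big(\frac{n-1-p}{p-1}-\theta\big)<p$. For $p\le n$ this range is exact, including its borderline cases: outside it, a supersolution can be finite at a point where its Wolff potential is infinite.

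\medskip
\noindent\textbf{\textit{Keywords.}} Wolff potential $\cdot$ Generalized Orlicz growth $\cdot$ Double phase $\cdot$ Supersolutions $\cdot$ Weak Harnack inequality

\medskip
\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} 31C45 $\cdot$ 31C15 $\cdot$ 35J62 $\cdot$ 35B45

\section{Introduction}

Consider a nonnegative supersolution $u$ of
\begin{equation}\label{eq}
-\dv\A(x,\nabla u)=0
\end{equation}
in a bounded open set $\Omega\subset\R^n$, $n\ge2$. Here $\A(x,\xi)\cdot\xi\approx G(x,|\xi|)$, and $G(x,\cdot)$ grows between the powers $p>1$ and $q<\infty$. The distribution $\mu=-\dv\A(x,\nabla u)$ is a nonnegative measure. One would like to read off the size of $u$ from the Wolff potential
\[
\W(x_0,R)=\int_0^R g^{-1}\Big(x_0,\frac{\mu(B(x_0,\rho))}{\rho^{n-1}}\Big)\dd\rho,
\]
where $g(x,\cdot)$ is the right derivative of $G(x,\cdot)$.

For $G(x,t)=t^p$, Kilpel\"ainen and Mal\'y \cite{KM1,KM2} showed that this potential controls every superharmonic function from above and from below. Other proofs are due to Trudinger and Wang \cite{TW} and to Korte and Kuusi \cite{KK}. Variable exponents were treated by Lukkari, Maeda and Marola \cite{LMM}. Orlicz growth was treated by Mal\'y \cite{M} and by Chlebicka, Giannetti and Zatorska-Goldstein \cite{CGZ}; see also \cite{CKLZ}. In the double phase case $G(x,t)=t^p+a(x)t^q$, $a\in C^{0,\alpha}$, estimates for weak solutions are given in \cite{SB}. Baroni \cite{B} has recently proved potential estimates for double phase problems with signed measure data. For $p\le n$ he assumes $p>2-\frac1n$ and
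\begin{equation}\label{baroni}
(q-p)(n-1)<\alpha(p-1).
\end{equation}

For general $G(\cdot)$, two-sided estimates were given by Benyaiche and Khlifi \cite[Theorem 1.1]{BK}. They concern supersolutions of finite energy in one of two situations (see Section 2 for the conditions). In the first, $(A_{1,s_*})$ holds and $u$ is bounded in $L^s$ with $s>\max\{\frac np,1\}(q-p)$. In the second, $(A_1)$ holds, $u$ is bounded in $W^{1,G(\cdot)}$ and $q<\frac{np}{n-p}$. These restrictions on $s$ and $q$ come from the weak Harnack inequality of Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK}.

In this paper we remove both restrictions, and we determine when the a priori bound itself can be dropped. We work with generalized supersolutions (Definition \ref{gen}). Their truncations are supersolutions and $\A(x,\nabla u)$ is locally integrable, which is what is needed to define $\mu$. We write $B_r=B(x_0,r)$. Infima of $u$ are essential, and $u(x_0)$ means $\lim_{r\to0}\inf_{B_r}u$.

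\begin{Th}\label{main}
Let $G(\cdot)\in\Phi(\Omega)$ satisfy $(SC)$ and $(A_0)$. Let $u\ge0$ be a generalized supersolution of \eqref{eq} in $B_{2R}\subset\Omega$, with measure $\mu$. Assume one of the following.
\begin{enumerate}
\item[(1)] $G(\cdot)$ satisfies $(A_{1,s_*})$ and $\|u\|_{L^{s,\infty}(B_{2R})}\le d$, where $0<s\le\infty$ and $s_*=\frac{ns}{n+s}$.
\item[(2)] $G(\cdot)$ satisfies $(A_1)$ and $\|u\|_{W^{1,G(\cdot)}(B_{2R})}\le d$.
\item[(3)] $G(\cdot)$ satisfies $(A_{1,n/\theta})$ with
\begin{equation}\label{range}
\theta\ge1\qquad\text{and}\qquad(q-p)\Big(\frac{n-1-p}{p-1}-\theta\Big)<p,
\end{equation}
and
\begin{equation}\label{small}
R+\min\Big\{u(x_0),\ \inf_{B_R}u+\W(x_0,2R)\Big\}\le\varepsilon_0R^{1-\theta}.
\end{equation}
\end{enumerate}
Then
\begin{equation}\label{wolff}
\frac1C\W(x_0,R)+\inf_{B_{2R}}u-2R\le u(x_0)\le C\Big(R+\inf_{B_R}u+\W(x_0,2R)\Big).
\end{equation}
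The constants $C$ and $\varepsilon_0>0$ depend only on the structural data and, in cases (1) and (2), on $d$.
\end{Th}

Condition \eqref{small} involves only the quantities being compared. It leads to a statement with no bound on $u$.

\begin{Th}\label{qual}
Let $G(\cdot)\in\Phi(\Omega)$ satisfy $(SC)$, $(A_0)$ and $(A_{1,n/\theta})$ with \eqref{range}. For every generalized supersolution $u\ge0$ in $\Omega$ and every ball $B(x_0,R_0)\Subset\Omega$,
\[
u(x_0)<\infty\quad\Longleftrightarrow\quad\W(x_0,R_0)<\infty.
\]
In that case $u-\inf_{B_{2R}}u$ satisfies \eqref{wolff} for all small $R$, with $C$ depending only on the structural data.
\end{Th}

In the double phase case $\theta=\alpha/(q-p)$, and \eqref{range} becomes
\[
q\le p+\alpha\qquad\text{and}\qquad(q-p)(n-1-p)<(p+\alpha)(p-1).
\]
For $p\ge n/2$ this is just $q\le p+\alpha$. For example, if $n=4$, $p=2$ and $\alpha=1$, it allows $q\le3$, whereas \eqref{baroni} requires $q<7/3$. Unlike \cite{B}, we do not treat signed measures or gradient estimates.

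Neither \eqref{range} nor the smallness of $\varepsilon_0$ can be dispensed with.

\begin{Th}\label{sharp}
Let $1<p<q$ and $\theta>0$. There are double phase functions satisfying $(SC)$, $(A_0)$ and $(A_{1,n/\theta})$, and strictly monotone operators $\A$, with structural data depending only on $n,p,q,\theta$, for which the following occur.
\begin{enumerate}
\item[(a)] If $p\le n$ and \eqref{range} fails, some generalized supersolution has $u(x_0)<\infty$ and $\W(x_0,R)=\infty$ for all $R$. If $\theta\ge1$, then $\mu$ can be a Dirac mass at $x_0$.
\item[(b)] If $\theta\ge1$ and \eqref{range} fails, then for any $C$ and $\varepsilon_0$ some positive Lipschitz solution of \eqref{eq} satisfies \eqref{small} and violates the upper bound in \eqref{wolff}. One can also require $\|u\|_{L^s(B_{2R})}\le1$ if $\theta<1+n/s$, and $\|u\|_{W^{1,G(\cdot)}(B_{2R})}\le1$ if $\theta<n/p$.
\item[(c)] For all $p,q,\theta$, there is a sequence of positive Lipschitz solutions in $B_2$ along which $\inf_{B_1}u$ is bounded and $u(x_0)\to\infty$.
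\end{enumerate}
\end{Th}

For suitable exponents, such as $n=8$, $p=2$, $q=4$, the example in (a) satisfies $(A_1)$. So the Kilpel\"ainen--Mal\'y theorem is false under $(A_1)$ alone. The operators in our examples generally have only measurable coefficients. For $p>n$ we do not claim that $\theta\ge1$ is optimal.

As an application, we obtain the weak Harnack inequality with the endpoint exponent, without the restrictions on $s$ and $q$ of \cite{BHHK} (Corollary \ref{wh}).

The proof follows the flux of $\A(x,\nabla u)$ through the level sets of $u$. Inside a ball, this flux can increase from one level to the next only by what crosses the boundary sphere. We show that on most spheres these contributions are summable over dyadic levels. The use of the Sobolev inequality on spheres is borrowed from Bella and Sch\"affner \cite{BS} and Hirsch and Sch\"affner \cite{HS}. The final iteration over levels and radii is modelled on \cite{KM2}. Monotonicity of $\A$ is not needed.

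Section 2 collects facts about $G(\cdot)$, and Section 3 contains the basic estimates for supersolutions. The flux estimates are proved in Section 4. Theorems \ref{main} and \ref{qual} are proved in Section 5, and Theorem \ref{sharp} in Section 6.

\section{Preliminaries}

We refer to \cite{HH} for generalized Orlicz spaces. Our conditions are those of \cite{BK}, where $p$ and $q$ are called $g_0$ and $g^0$.

\begin{df}
We write $G(\cdot)\in\Phi(\Omega)$ if $G:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$ and, for each $x$, convex and increasing in $t$ with $G(x,0)=0$. For a ball $B$, let $G_B^+(t)$ and $G_B^-(t)$ be the supremum and infimum of $G(\cdot,t)$ over $B\cap\Omega$. We use the following conditions, in which $B$ is any ball of radius $r<1$.
\begin{itemize}
\item[] $(SC)$\quad $1<p\le tg(x,t)/G(x,t)\le q<\infty$ for $x\in\Omega$ and $t>0$.
\item[] $(A_0)$\quad $c_0^{-1}\le G(x,1)\le c_0$ for $x\in\Omega$.
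\item[] $(A_1)$\quad $G_B^+(t)\le LG_B^-(t)$ whenever $1\le G_B^-(t)\le r^{-n}$.
\item[] $(A_{1,n/\theta})$\quad $G_B^+(t)\le LG_B^-(t)$ whenever $1\le t\le r^{-\theta}$.
\end{itemize}
\end{df}

Thus $(A_{1,s_*})$ corresponds to $\theta=1+n/s$. The space $W^{1,G(\cdot)}$ consists of the weakly differentiable $u$ with $G(\cdot,|u|)+G(\cdot,|\nabla u|)\in L^1$, and carries the Luxemburg norm. We set $\|u\|_{L^{s,\infty}}=\sup_{\lambda>0}\lambda|\{|u|>\lambda\}|^{1/s}$ and $L^{\infty,\infty}=L^\infty$.

From now on $(SC)$ and $(A_0)$ are assumed. Then
\begin{equation}\label{power}
\lambda^pG(x,t)\le G(x,\lambda t)\le\lambda^qG(x,t)\qquad(\lambda\ge1),
\end{equation}
and the same holds for $G_B^\pm$. Put $h(x,t)=G(x,t)/t$ and $h_B^\pm(t)=G_B^\pm(t)/t$. The function $h(x,\cdot)$ is an increasing bijection of $[0,\infty)$, and $ph\le g\le qh$. Its inverse is doubling and comparable to $g^{-1}(x,\tau)=\sup\{t:g(x,t)\le\tau\}$. Considering $\tau\le t$ and $\tau>t$ separately, we get
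\begin{align}
g(x,\tau)&\le q\big(G(x,\tau)/t+h(x,t)\big),\label{young}\\
\tau^p&\le t^p\big(1+G(x,\tau)/G_B^-(t)\big)\qquad(x\in B\cap\Omega).\label{ptoG}
\end{align}
Similarly $G_B^-(\tau)\ge(\tau/t-1)G_B^-(t)$. Let $f\ge0$, and take for $t$ half the mean of $f$ with respect to any finite measure on $B\cap\Omega$. This gives the Jensen type inequality
\begin{equation}\label{jensen}
G_B^-\Big(\fint f\Big)\le2^q\fint G(x,f(x)).
\end{equation}

\begin{lem}\label{comp}
Let $B$ be a ball of any radius $r$ that meets $\Omega$, and let $t\ge1$. Then
\[
\frac{G_B^+(t)}{G_B^-(t)}\le
\begin{cases}
C(1+r^\theta t)^{q-p}&\text{under }(A_{1,n/\theta}),\\
C(1+r^nG_B^-(t))^{(q-p)/p}&\text{under }(A_1).
\end{cases}
\]
\end{lem}

\begin{proof}
Call the quotient $Q(t)$. By \eqref{power}, $Q(t)\le(t/t_0)^{q-p}Q(t_0)$ and $(t/t_0)^p\le G_B^-(t)/G_B^-(t_0)$ for $t_0\le t$. If $r\ge1$ or $G_B^-(t)<1$, take $t_0=1$ and use $(A_0)$. Otherwise take the largest $t_0\le t$ in the range of the assumed condition.
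\end{proof}

\section{Quasilinear elliptic equations}

Let $\A:\Omega\times\R^n\to\R^n$ be a Carath\'eodory function such that
\begin{equation}\label{struct}
\A(x,\xi)\cdot\xi\ge c_1g(x,|\xi|)|\xi|,\qquad|\A(x,\xi)|\le c_2g(x,|\xi|).
\end{equation}
The \emph{structural data} are $n,p,q,\theta,c_0,c_1,c_2,L$ and an upper bound for $\operatorname{diam}\Omega$.

Throughout Sections 3--5 we are in one of the three cases of Theorem \ref{main}, \emph{except that \eqref{small} is not assumed}. In case (1) we put $\theta=1+n/s$. The letters $C,c,\beta,\gamma$ denote positive constants that may change from line to line. They depend only on the structural data and, in cases (1) and (2), on $d$.

A function $w\in W^{1,G(\cdot)}_{\rm loc}(D)$ is a \emph{supersolution} in an open set $D\subset\Omega$ if $\int\A(x,\nabla w)\cdot\nabla\psi\dd x\ge0$ for all nonnegative $\psi\in C_0^\infty(D)$. A familiar mollification argument (compare \cite{BCM}) enlarges the class of test functions.

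\begin{lem}\label{dens}
The last inequality holds for all nonnegative $\psi\in W^{1,G(\cdot)}(D)$ with compact support.
\end{lem}

\begin{proof}
By truncation we may assume that $\psi$ is bounded. In this proof constants may depend on $\psi$. Let $\psi_\epsilon$ be its mollification, $B=B(x,\epsilon)$ and $\tau=|\nabla\psi_\epsilon(x)|$. Then $\tau\le C/\epsilon$, and \eqref{jensen} gives $G_B^-(\tau)\le C\fint_BG(y,|\nabla\psi|)\dd y\le C\epsilon^{-n}$. In each case, Lemma \ref{comp} and $(A_0)$ yield
\[
G(x,|\nabla\psi_\epsilon(x)|)\le C+C\fint_{B(x,\epsilon)}G(y,|\nabla\psi|)\dd y.
\]
The right side converges in $L^1$. By \eqref{young}, the functions $\A(x,\nabla w)\cdot\nabla\psi_\epsilon$ are therefore equi-integrable. They converge a.e., so we may pass to the limit.
\end{proof}

\begin{df}\label{gen}
A measurable, a.e.\ finite function $u\ge0$ is a \emph{generalized supersolution} in $D$ if $\min\{u,k\}$ is a supersolution for every $k>0$ and $g(\cdot,|\nabla u|)\in L^1_{\rm loc}(D)$. Here $\nabla u=\lim_{k\to\infty}\nabla\min\{u,k\}$.
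\end{df}

We abbreviate $V=\A(x,\nabla u)$. By dominated convergence, $\mu=-\dv V$ is a nonnegative distribution, hence a Radon measure.

Every nonnegative supersolution is a generalized one. To see this, test with $\psi\min\{1,(k-u)_+/\epsilon\}$ and let $\epsilon\to0$. The class also contains the nonnegative $\A$-superharmonic functions of \cite{CZ} that are finite a.e.\ and have $V\in L^1_{\rm loc}$.

From now on $u$ is a generalized supersolution in $B_{2R}$. We write $S_\rho=\partial B_\rho$, and $\sigma$ for surface measure.

\begin{lem}\label{test}
Let $\varphi:\R\to[0,1]$ be continuous and piecewise affine with finitely many pieces. Let $\eta\ge0$ be Lipschitz with compact support in $B_{2R}$. Then
\[
0\le\int V\cdot\nabla(\eta\varphi(u))\dd x\le\int\eta\dd\mu.
\]
\end{lem}

\begin{proof}
For large $k$ we have $\varphi(u)=\varphi(\min\{u,k\})$. Test the inequality for $\min\{u,k\}$ with $\eta\varphi(u)$ and let $k\to\infty$. This gives the first inequality. Applied to $1-\varphi$, it gives the second.
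\end{proof}

Define the maximal flux above the level $l$ by
\[
\mathcal F(l,\rho)=\sup_{l\le k<k'}\frac1{k'-k}\int_{B_\rho\cap\{k<u<k'\}}V\cdot\nabla u\dd x.
\]
In Lemma \ref{test}, let $\varphi$ rise from $0$ to $1$ on $[k,k']$, and let $\eta$ be a radial cut-off. For $\rho<\rho'<2R$ we get
\begin{equation}\label{Fann}
\mathcal F(l,\rho)\le\mu(B_{\rho'})+\frac1{\rho'-\rho}\int_{(B_{\rho'}\setminus B_\rho)\cap\{u>l\}}|V|\dd x.
\end{equation}
Let $\rho'\downarrow\rho$ here and in the identity $\int\eta\dd\mu=\int V\cdot\nabla\eta\dd x$. For a.e.\ $\rho$ this gives
\begin{equation}\label{Fsph}
\mathcal F(l,\rho)\le\mu(\overline B_\rho)+\int_{S_\rho\cap\{u>l\}}|V|\dd\sigma,\qquad\mu(\overline B_\rho)\le\int_{S_\rho}|V|\dd\sigma.
\end{equation}

When a radius $r\le R$ has been fixed, $G^\pm$ and $h^\pm$ refer to the ball $B_{2r}$. Suppose that $u\ge l$ in $B_{2r}$. Testing with $\eta^q(l+k-u)_+$ and absorbing by means of \eqref{young} and \eqref{power}, we obtain the usual Caccioppoli inequality
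\begin{equation}\label{cacc}
\int_{B_\rho\cap\{u<l+k\}}G(x,|\nabla u|)\dd x\le C\Big(\frac r{\rho'-\rho}\Big)^qG^+\Big(\frac kr\Big)\,|B_{\rho'}\cap\{u<l+k\}|
\end{equation}
for $k>0$ and $r\le\rho<\rho'\le2r$.

In case (2) we use the following part of \cite[Theorem 1.4]{BHHK}, which has no restriction on $q$.

\begin{lem}\label{bhhk}
Assume $(SC)$, $(A_0)$ and $(A_1)$. Let $v\ge0$ be a supersolution with $\|v\|_{W^{1,G(\cdot)}(B_{2r})}\le d$. There are $\gamma,C>0$, depending only on the structural data and $d$, such that
\[
\Big(\fint_{B_{2r}}(v+r)^\gamma\dd x\Big)^{1/\gamma}\le C\Big(\inf_{B_r}v+r\Big).
\]
\end{lem}

The next lemma is De Giorgi's expansion of positivity; compare \cite[Lemma 2.3]{SSY}.

\begin{lem}\label{pos}
For every $\delta>0$ there is $K\ge1$ with the following property. Let $r\le R$, $0\le l\le\inf_{B_{2r}}u$ and $m=\inf_{B_r}u-l+r$. In case (3) assume that $Km\le r^{1-\theta}$. Then
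\[
|B_{3r/2}\cap\{u>l+Km\}|\le\delta r^n.
\]
\end{lem}

\begin{proof}
Put $v=u-l$. Case (2) follows from Lemma \ref{bhhk} and Chebyshev's inequality.

In the other cases let $K=2^{N+2}$, and suppose that the conclusion fails. Constants below may depend on $\delta$, but not on $N$. We have $Km\le Cr^{1-\theta}$, by hypothesis in case (3) and by the weak $L^s$ bound in case (1). Hence $G^+(k/r)\le CG^-(k/r)$ for $r\le k\le Km$. For these $k$, \eqref{ptoG} and \eqref{cacc} give
\begin{equation}\label{DG}
\int_{B_\rho\cap\{v<k\}}|\nabla v|^p\dd x\le C\Big(\frac r{\rho'-\rho}\Big)^q\Big(\frac kr\Big)^p|B_{\rho'}\cap\{v<k\}|.
\end{equation}

Let $X_i=r^{-n}|B_{3r/2}\cap\{v<2^{-i}Km\}|$. Since $v>Km$ on a fixed portion of $B_{3r/2}$, the $L^1$ Poincar\'e inequality, H\"older's inequality and \eqref{DG} give $X_{i+1}\le C(X_i-X_{i+1})^{1-1/p}$ for $i<N$. Raising to the power $p/(p-1)$ and summing, we find $X_N\le CN^{-(p-1)/p}$.

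Next let $\rho_i=(1+2^{-i-1})r$, $\lambda_i=2m(1+2^{-i})$ and $Y_i=r^{-n}|B_{\rho_i}\cap\{v<\lambda_i\}|$, so that $Y_0=X_N$. The $W^{1,1}$ Sobolev inequality for $(\lambda_i-v)_+$ on $B_{\rho_{i+1}}$ and \eqref{DG} give $Y_{i+1}^{(n-1)/n}\le C2^{i(1+q/p)}Y_i$. If $N$ is large, it follows that $Y_i\to0$. Then $\inf_{B_r}v\ge2m$, which contradicts the definition of $m$.
\end{proof}

\section{Flux estimates}

Fix $r\le R$, $l\ge0$ and $t\ge1$. \emph{In case (3) we require $t\le r^{-\theta}$.} For $j\ge0$ set
\[
t_j=2^jt,\qquad k_j=l+rt_j,\qquad E_j=\{k_j<u<k_{j+1}\},\qquad w_j=\min\{(u-k_j)_+,rt_j\},
\]
and let $H=r^{n-1}h^+(t)$. The mean flux through the levels in $E_j$, and its radial density, are
\[
F_j(\rho)=\frac1{rt_j}\int_{B_\rho\cap E_j}V\cdot\nabla u\dd x,\qquad e_j(\rho)=rF_j'(\rho)=\frac1{t_j}\int_{S_\rho\cap E_j}V\cdot\nabla u\dd\sigma.
\]
We also need
\[
\omega_j(\rho)=\frac{\sigma(S_\rho\cap\{u>k_j\})}{\sigma(S_\rho)},\quad I_j(\rho)=\int_{S_\rho\cap E_j}|V|\dd\sigma,\quad J_j(\rho)=\int_{S_\rho\cap\{u>k_j\}}h(x,t_j)\dd\sigma.
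\]
The a priori bound, if there is one, is recorded by
\[
N_j(\rho)=\begin{cases}
r^n(rt_j)^s\omega_j(\rho)&\text{in case (1) with }s<\infty,\\
r\int_{S_\rho}G(x,|\nabla u|)\dd\sigma&\text{in case (2)},\\
0&\text{otherwise}.
\end{cases}
\]
In all cases $\int_r^{2r}N_j\dd\rho\le Cr$. Note that $V=0$ a.e.\ on each set $\{u=k_j\}$. By \eqref{young},
\begin{equation}\label{IJ}
I_j\le C\big(\lambda^{-1}e_j+\lambda^{q-1}J_j\big)\qquad(\lambda\ge1).
\end{equation}

\subsection{Level sets in balls and on spheres}

\begin{lem}\label{ball}
There is $\gamma_1>0$ with the following property. Let $r\le\rho<2r$ and $\kappa\ge1$. If $|B_\rho\cap\{u>k_0\}|\le\frac12|B_\rho|$ and $F_j(\rho)\le\kappa H$, then
\[
|B_\rho\cap\{u>k_{j+1}\}|\le C\kappa2^{-\gamma_1j}r^n.
\]
\end{lem}

\begin{proof}
Write the left side as $Yr^n$. The Poincar\'e inequality for $w_j$ and \eqref{ptoG} give
\[
2^{jp}Y\le C+\frac C{r^nG^-(t)}\int_{B_\rho\cap E_j}G(x,|\nabla u|)\dd x\le C\kappa2^j\frac{G^+(t)}{G^-(t)}.
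\]
By Lemma \ref{comp}, this proves the claim except in two situations. The first is case (2) with $r^nG^-(t)>1$. There the middle expression is at most $C$. The second is case (1) with $r^\theta t>1$. There $k_{j+1}>2^jr^{-n/s}$, so $Y\le d^s2^{-js}$ if $s<\infty$, while $Y=0$ for $2^j\ge d$ if $s=\infty$.
\end{proof}

The second inequality in \eqref{range} is used only in the next lemma.

\begin{lem}\label{sphere}
For a.e.\ $\rho\in(r,2r)$, all $j\ge0$ and all $\kappa\ge1$, the inequalities
\[
\omega_j(\rho)\le\tfrac12,\qquad N_j(\rho)\le\kappa,\qquad e_j(\rho)\le\kappa H
\]
imply $J_{j+2}(\rho)\le C\kappa^\beta\omega_j(\rho)^\gamma e_{j+1}(\rho)$.
\end{lem}

\begin{proof}
For a.e.\ $\rho$, every $w_i$ restricts to a $W^{1,p}$ function on $S=S_\rho$, with tangential gradient bounded by $|\nabla u|\chi_{E_i}$. Put
\[
\epsilon=\omega_{j+1}(\rho)^{1/(n-1)},\qquad w=w_{j+1},\qquad\tau=t_{j+1}.
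\]
We may assume $\epsilon>0$, since otherwise $J_{j+2}(\rho)=0$.

\smallskip\noindent\textbf{First step: a covering.} We use a standard telescoping argument, see \cite{HK}. The caps $D(x,\lambda)=S\cap B(x,\lambda)$, $x\in S$, are doubling and support the $L^1$ Poincar\'e inequality, with constants depending only on $n$.

Choose $\lambda_0=C(n)\epsilon r$ so that $\sigma(D(x,\lambda_0))\ge2\omega_{j+1}\sigma(S)$. The mean of $w$ over $D(x,\lambda_0)$ is then at most $r\tau/2$. Let $x$ be a Lebesgue point of $w|_S$ with $u(x)>k_{j+2}$. Then $w(x)=r\tau$, and so
\[
\frac{r\tau}2\le C\sum_{i\ge0}2^{-i}\lambda_0\fint_{D(x,2^{-i}\lambda_0)}|\nabla w|\dd\sigma.
\]
Hence there is $\lambda_x\le\lambda_0$ such that the mean of $|\nabla w|$ over $D_x=D(x,\lambda_x)$ is at least $c\tau/\epsilon$. Let $G_x^\pm$ refer to the ball $B(x,5\lambda_x)$. By \eqref{jensen} and \eqref{power},
\begin{equation}\label{cap}
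\sigma(D_x)G_x^-(\tau)\le C\epsilon^p\int_{D_x}G(y,|\nabla w|)\dd\sigma.
\end{equation}

\noindent\textbf{Second step: comparison on the caps.} We claim that
\begin{equation}\label{capcomp}
G_x^+(\tau)\le C\kappa^\beta\epsilon^{-\nu}G_x^-(\tau)
\end{equation}
for a structural exponent $\nu\in[0,p)$.

In case (1) with $s<\infty$, the bound $N_j\le\kappa$ gives $\epsilon^{n-1}(r^\theta t_j)^s\le\kappa$. Since $\theta\ge(n-1)/s$, we get $\lambda_x^\theta\tau\le C\kappa^{1/s}$. If $s=\infty$, then $\theta=1$, and $\epsilon>0$ forces $r\tau\le d$. In case (2), \eqref{cap} gives $\lambda_x^nG_x^-(\tau)\le CN_j\le C\kappa$. In these cases Lemma \ref{comp} yields \eqref{capcomp} with $\nu=0$.

In case (3) let $b=\max\{\theta,\frac{n-1-p}{p-1}\}$. The exponent $\frac{(n-1)p}{b(p-1)}$ is finite, and it is at most $\frac{(n-1)p}{n-1-p}$ if $p<n-1$. Apply the Sobolev inequality on $S$ with this exponent to $w_j$, which vanishes on half of $S$. Using \eqref{ptoG} and $G^+(t)\le CG^-(t)$, we obtain
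\[
\epsilon^{b(p-1)}t_j^p\le C\fint_S|\nabla w_j|^p\dd\sigma\le Ct^p\Big(1+\frac{t_je_j}{r^{n-1}G^-(t)}\Big)\le C\kappa2^jt^p.
\]
Thus $2^j\le C\kappa^{1/(p-1)}\epsilon^{-b}$. Since $r^\theta t\le1$, it follows that
\[
\lambda_x^\theta\tau\le C\epsilon^\theta2^j\le C\kappa^{1/(p-1)}\epsilon^{\theta-b}.
\]
Lemma \ref{comp} now gives \eqref{capcomp} with $\nu=(b-\theta)(q-p)$, and $\nu<p$ by \eqref{range}.

\smallskip\noindent\textbf{Third step: summation.} By Vitali's lemma there are disjoint caps $D_{x_i}$ such that the caps $D(x_i,5\lambda_{x_i})$ cover almost all of $S\cap\{u>k_{j+2}\}$. From \eqref{cap} and \eqref{capcomp},
\[
J_{j+2}\le\frac C\tau\sum_i\sigma(D_{x_i})G_{x_i}^+(\tau)\le C\kappa^\beta\epsilon^{p-\nu}e_{j+1}.
\]
Since $\epsilon^{n-1}\le\omega_j$, the lemma follows.
\end{proof}

\subsection{Bounds for the flux}

We first show that if the flux is bounded, little of it crosses a typical sphere at high levels.

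\begin{lem}\label{tail}
Let $M\ge1$ and $0<F\le MH$. Suppose that $|B_{5r/4}\cap\{u>k_0\}|\le\frac12|B_{5r/4}|$ and that $F_j(5r/4)\le F$ for all $j$. Then there is a set $\Sigma\subset(r,5r/4)$ with $|\Sigma|\ge r/8$ such that
\[
\int_{S_\rho\cap\{u>k_i\}}|V|\dd\sigma\le C2^{-\gamma i}F\qquad(\rho\in\Sigma,\ i\ge i_0).
\]
Here $C$ and $i_0$ also depend on $M$.
\end{lem}

\begin{proof}
By Lemma \ref{ball}, the integral over $(r,5r/4)$ of
\[
\sum_{j\ge0}(j+1)^{-2}\big(e_j/F+N_j+2^{\gamma_1j}\omega_j\big)
\]
is at most $Cr$. So this sum is at most $C$ on a set $\Sigma$ of measure at least $r/8$. On $\Sigma$, Lemma \ref{sphere} applies with $\kappa=C(j+1)^2$ for all $j$ beyond a fixed index. It gives $J_j\le C2^{-\gamma j}F$ for $j\ge i_0$. Now \eqref{IJ} with $\lambda=2^{\gamma j/q}$ yields $I_j\le Cj^22^{-\gamma j/q}F$. Sum over $j\ge i$ and decrease $\gamma$.
\end{proof}

Next we bound the flux by induction on the level, giving up a little of the radius at each step.

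\begin{lem}\label{up}
There are $\delta>0$ and $M\ge1$ with the following property. If $u\ge l$ in $B_{2r}$ and $|B_{3r/2}\cap\{u>k_0\}|\le\delta r^n$, then $F_j(5r/4)\le MH$ for all $j\ge0$.
\end{lem}

\begin{proof}
We choose $M$ first, and then $\delta$, with $\delta r^n\le2^{-n-1}|B_r|$. Constants do not depend on $M$ or $\delta$ unless indicated. By \eqref{cacc},
\begin{equation}\label{crude}
F_j(3r/2)\le C_02^{jq}H.
\end{equation}
In Lemma \ref{test}, take the tent function $\varphi$ that vanishes outside $(k_j,k_{j+2})$ and equals $1$ at $k_{j+1}$. Letting radial cut-offs tend to $\chi_{B_\rho}$, we get $F_{j+1}\le F_j+I_j+I_{j+1}$ for a.e.\ $\rho$. Now use \eqref{IJ} with $\lambda=j^4$, together with $J_{j+1}\le2^{q-1}J_j$. For $j\ge2$ this gives
\begin{equation}\label{step}
F_{j+1}\le F_j+C_1j^{-4}(e_j+e_{j+1})+Cj^{4(q-1)}J_j.
\end{equation}

For $j\ge2$ put
\[
\rho_j=\Big(\frac54+\frac1{2j}\Big)r,\qquad M_j=1+H^{-1}\max_{i\le j}F_i(\rho_j).
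\]
We claim that, if $\delta$ is small in terms of $M$, then
\begin{equation}\label{rec}
M_j\le M\quad\Longrightarrow\quad M_{j+1}\le(1+C_2j^{-2})M_j.
\end{equation}
Since $M_2\le1+4^qC_0$, the lemma then follows with $M=(1+4^qC_0)\prod_{j\ge2}(1+C_2j^{-2})$.

Assume that $M_j\le M$. The hypothesis and, for $j\ge3$, Lemma \ref{ball} give
\[
|B_{\rho_j}\cap\{u>k_{j-2}\}|\le C\min\{\delta,M2^{-\gamma_1j}\}r^n\le C(\delta M2^{-\gamma_1j})^{1/2}r^n.
\]
The interval $(\rho_{j+1},\rho_j)$ has length at least $r/(3j^2)$. By Chebyshev's inequality, it contains a set $\Sigma_j$ of measure at least $r/(6j^2)$ on which
\[
e_{j-2}+e_{j-1}+e_j\le Cj^2M_jH,\qquad N_{j-2}\le Cj^2,\qquad\omega_{j-2}\le Cj^2(\delta M2^{-\gamma_1j})^{1/2}.
\]
If $\delta$ is small in terms of $M$, the last bound is at most $\frac12$ for every $j$. Lemma \ref{sphere} with $\kappa=Cj^2M$ then gives $J_j\le C(M)\delta^\gamma2^{-\gamma j}H$ on $\Sigma_j$. We decrease $\delta$, independently of $j$, so that the last term of \eqref{step} is at most $j^{-2}H$. Thus, a.e.\ on $\Sigma_j$,
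\[
F_{j+1}\le Z+C_1j^{-4}rF_{j+1}',\qquad\text{where }Z=(M_j-1+Cj^{-2}M_j)H.
\]

Suppose that $F_{j+1}(\rho_{j+1})>Z$. Then $\log(F_{j+1}-Z)$ is nondecreasing on $[\rho_{j+1},\rho_j]$, and its derivative is at least $j^4/(C_1r)$ a.e.\ on $\Sigma_j$. Integrating and using \eqref{crude}, we find
\[
F_{j+1}(\rho_{j+1})-Z\le\exp\Big(-\frac{j^2}{6C_1}\Big)C_02^{(j+1)q}H\le Cj^{-2}H.
\]
This bound is trivial if $F_{j+1}(\rho_{j+1})\le Z$. Hence \eqref{rec} holds.
\end{proof}

\begin{pro}\label{flux}
There is $K\ge1$ with the following property. Let $r\le R$, $0\le l\le\inf_{B_{2r}}u$ and $m=\inf_{B_r}u-l+r$. In case (3) assume that $Km\le r^{1-\theta}$. Then
\[
|B_r\cap\{u>l+Km\}|\le2^{-n-1}|B_r|\qquad\text{and}\qquad\mu(B_r)+\mathcal F(0,r)\le Cr^{n-1}h^-(m/r).
\]
\end{pro}

\begin{proof}
Take $\delta$ from Lemma \ref{up} and the corresponding $K$ from Lemma \ref{pos}. This gives the first assertion. Let $t=Km/r$. By \eqref{Fsph}, it suffices to show that
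\begin{equation}\label{goal}
\int_{S_\rho}|V|\dd\sigma\le Cr^{n-1}h^-(t)
\end{equation}
for a set of $\rho\in(r,2r)$ of positive measure.

By Lemmas \ref{up} and \ref{tail}, the integral of $|V|$ over $S_\rho\cap\{u>k_{i_0}\}$ is at most $CH$ for $\rho\in\Sigma$. By \eqref{young} and \eqref{cacc}, its integral over $B_{3r/2}\cap\{u\le k_{i_0}\}$ is at most $CrH$. Hence $\int_{S_\rho}|V|\dd\sigma\le CH$ on at least half of $\Sigma$. This proves \eqref{goal} whenever $G^+(t)\le CG^-(t)$.

By Lemma \ref{comp}, that comparison holds in case (3). It holds in case (1) because $\inf_{B_r}u\le d|B_r|^{-1/s}$, so that $r^\theta t\le C$. It also holds in case (2) if $r^nG^-(t)\le1$.

There remains case (2) with $r^nG^-(t)>1$. Let $t_*\in[1,t]$ be the least number with $r^nG^-(t_*)\ge1$. Then $r^nG^-(t_*)\le C$. By \eqref{young}, the energy bound and Lemma \ref{comp},
\[
\int_{B_{2r}}|V|\dd x\le C/t_*+Cr^nh^+(t_*)\le Cr^nh^-(t_*)\le Cr^nh^-(t).
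\]
This implies \eqref{goal}.
\end{proof}

\section{Wolff potential bounds}

In this section $R_i=2^{-i}R$, and $K$ is the constant of Proposition \ref{flux}.

\subsection{The lower bound}

\begin{Th}\label{lower}
In case (3) assume that $K(R+u(x_0)-\inf_{B_{2R}}u)\le R^{1-\theta}$. Then, in all three cases,
\[
\W(x_0,R)\le C\Big(u(x_0)-\inf_{B_{2R}}u+2R\Big).
\]
\end{Th}

\begin{proof}
Let $m_i=\inf_{B_{R_i}}u-\inf_{B_{2R_i}}u+R_i$. In case (3) we have $Km_i\le R^{1-\theta}\le R_i^{1-\theta}$, because $\theta\ge1$. Proposition \ref{flux} gives $\mu(B_{R_i})\le CR_i^{n-1}h(x_0,m_i/R_i)$. Therefore
\[
\int_{R_{i+1}}^{R_i}g^{-1}\Big(x_0,\frac{\mu(B_\rho)}{\rho^{n-1}}\Big)\dd\rho\le Cm_i.
\]
It remains to note that $\sum_{i\ge0}m_i=u(x_0)-\inf_{B_{2R}}u+2R$.
\end{proof}

\subsection{The upper bound}

\begin{Th}\label{upper}
Let $l_0\ge0$ and $T_0\ge1$ satisfy
\[
|B_R\cap\{u>l_0\}|\le2^{-n-1}|B_R|,\qquad\mathcal F(l_0,R)\le R^{n-1}h(x_0,T_0).
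\]
In case (3) assume that $RT_0+\W(x_0,2R)\le\varepsilon_1R^{1-\theta}$, where $\varepsilon_1>0$ is a small structural constant. Then
\[
u(x_0)\le l_0+C\big(RT_0+\W(x_0,2R)\big).
\]
\end{Th}

\begin{proof}
Define $\tau_i$ by $\mu(B_{R_i})=\frac12R_{i+1}^{n-1}h(x_0,\tau_i)$, and put
\[
T_{i+1}=\max\{1,T_i/2,\tau_i\},\qquad l_{i+1}=l_i+2^NR_{i+1}T_i,
\]
where the integer $N$ is chosen below. We have $R_i\tau_i\le C\int_{R_i}^{2R_i}g^{-1}(x_0,\rho^{1-n}\mu(B_\rho))\dd\rho$. Hence
\begin{equation}\label{sum}
\sum_{i\ge0}R_iT_i\le C\big(RT_0+\W(x_0,2R)\big).
\end{equation}
In case (3) we choose $\varepsilon_1$ so that this sum is at most $R^{1-\theta}$. Then $T_i\le R_{i+1}^{-\theta}$ for all $i$.

We prove by induction that
\begin{equation}\label{ind}
|B_{R_i}\cap\{u>l_i\}|\le2^{-n-1}|B_{R_i}|,\qquad\mathcal F(l_i,R_i)\le R_i^{n-1}h(x_0,T_i).
\end{equation}
Assume \eqref{ind} for $i$. We use Section 4 with $r=R_{i+1}$, $l=l_i$ and $t=T_i$, so that $k_N=l_{i+1}$. Lemmas \ref{ball} and \ref{tail} apply with $F=R_i^{n-1}h(x_0,T_i)$ and $\kappa=M=2^{n-1}$.

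If $N$ is large, independently of $i$, Lemma \ref{ball} with $\rho=r$ gives the first inequality in \eqref{ind} for $i+1$. Also, for large $N$, Lemma \ref{tail} and \eqref{Fsph} give
\[
\mathcal F(l_{i+1},R_{i+1})\le\mu(B_{R_i})+C2^{-\gamma N}F\le\tfrac12R_{i+1}^{n-1}\big(h(x_0,\tau_i)+h(x_0,T_i/2)\big).
\]
This implies the second inequality for $i+1$.

By \eqref{ind}, $\inf_{B_{R_i}}u\le l_i$. So $u(x_0)\le\lim_il_i$, and \eqref{sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\inf_{B_R}u+R$. By Proposition \ref{flux} with $r=R$ and $l=0$, we may take $l_0=Km$ and $T_0=Cm/R$ in Theorem \ref{upper}. Together with Theorem \ref{lower}, this settles cases (1) and (2).

In case (3) put $X=m+\W(x_0,2R)$ and $Y=R+u(x_0)$. The same argument gives constants $\varepsilon_2>0$ and $C_3\ge1$ such that $Y\le C_3X$ whenever $X\le\varepsilon_2R^{1-\theta}$. The lower bound holds whenever $KY\le R^{1-\theta}$. Take $\varepsilon_0=\min\{\varepsilon_2,1/(KC_3)\}$. If $X\le\varepsilon_0R^{1-\theta}$, both bounds follow. Otherwise \eqref{small} gives $Y\le\varepsilon_0R^{1-\theta}<X$. Then the lower bound holds and the upper bound is trivial.
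\end{proof}

\begin{proof}[Proof of Theorem \ref{qual}]
If $u(x_0)<\infty$, then $R+u(x_0)-\inf_{B_{2R}}u\to0$ as $R\to0$, while $R^{1-\theta}\ge1$ for $R\le1$. So Theorem \ref{main} applies to $u-\inf_{B_{2R}}u$ for all small $R$. In particular, the potential is finite.

Conversely, suppose that the potential is finite. Let $T_0=1+h^{-1}(x_0,R^{1-n}\mu(B_{3R/2}))$. Then $RT_0\le R+C\W(x_0,2R)$, so the smallness condition of Theorem \ref{upper} holds for small $R$. Fix such an $R$. Since $u$ is finite a.e.\ and $V\in L^1_{\rm loc}$, \eqref{Fann} gives
\[
\limsup_{l\to\infty}\mathcal F(l,R)\le\mu(B_{3R/2})<R^{n-1}h(x_0,T_0).
\]
Hence Theorem \ref{upper} applies with a large finite $l_0$, and $u(x_0)<\infty$.
\end{proof}

\begin{cor}\label{wh}
Let $p<n$ and $m=\inf_{B_R}u+R$. Assume (1), (2), or (3) with \eqref{small} replaced by $m\le\varepsilon_0R^{1-\theta}$. Then
\[
|B_R\cap\{u>\lambda\}|\le C\Big(\frac m\lambda\Big)^{\frac{n(p-1)}{n-p}}|B_R|\qquad(\lambda>0).
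\]
\end{cor}

\begin{proof}
For $\lambda\ge Km$, the function $\min\{(u-\lambda)_+,\lambda\}$ vanishes on half of $B_R$. The Sobolev inequality, \eqref{ptoG} with $t=m/R$, and Proposition \ref{flux} give
\[
\Big(\frac{|B_R\cap\{u>2\lambda\}|}{|B_R|}\Big)^{\frac{n-p}n}\Big(\frac\lambda m\Big)^p\le C+\frac{C\lambda\,\mathcal F(0,R)}{R^nG^-(m/R)}\le C\frac\lambda m.
\]
For levels below $2Km$ the claim is trivial.
\end{proof}

\section{Sharpness}

In this section $G(x,t)=t^p+a(x)t^q$, where $0\le a\le1$ and $a^{1/\alpha}$ is Lipschitz for some $\alpha>0$. Then $a(x)\le C(a(y)+|x-y|^\alpha)$. So $(SC)$ and $(A_0)$ hold, and $(A_{1,n/\theta})$ holds if $\alpha\ge\theta(q-p)$. Also $(A_1)$ holds if $\alpha\ge n(q-p)/p$.

The next lemma produces an operator from a function and a compatible vector field.

\begin{lem}\label{op}
Let $\xi_0,V:\Omega\to\R^n$ and $\Lambda:\Omega\to(0,\infty)$ be measurable. Suppose that, a.e.,
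\begin{equation}\label{compat}
|\xi_0|\le C_*\Lambda,\qquad|V|\le C_*h(x,\Lambda),\qquad V\cdot\xi_0\ge C_*^{-1}G(x,\Lambda).
\end{equation}
Then there is a strictly monotone Carath\'eodory function $\A$ with $\A(x,\xi_0(x))=V(x)$ a.e. It satisfies \eqref{struct} with constants depending only on $C_*,p,q$.
\end{lem}

\begin{proof}
By \eqref{compat}, $|\xi_0|\approx\Lambda$ and $|V|\approx g(x,|\xi_0|)$. Moreover, the unit vectors $e=\xi_0/|\xi_0|$ and $e'=V/|V|$ satisfy $e\cdot e'\ge c$. The symmetric matrix
\[
Q=\mathrm{Id}-e\otimes e+\frac{e'\otimes e'}{e\cdot e'}
\]
is bounded and uniformly positive definite, and $Qe=e'$. Set $\A(x,\xi)=k(x)\nabla_\xi G(x,\sqrt{Q\xi\cdot\xi})$, where the scalar $k(x)\approx1$ is determined by $\A(x,\xi_0)=V$. This is the gradient of a strictly convex function of $\xi$, and it has the required growth.
\end{proof}

\subsection{A thin conducting horn}

Assume that $\theta\ge1$ and that \eqref{range} fails. Put
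\[
b=\frac{n-1-p}{p-1},\qquad\alpha=b(q-p)-p.
\]
Then $b>1$, $n>2p$ and $\alpha\ge\theta(q-p)$. We shall use the identities
\[
(b+1)(p-1)=n-2,\qquad b(q-1)=\alpha+n-1.
\]
Write $x=(\tau,x')\in\R\times\R^{n-1}$ and $\varrho=|x'|$, and let $\mathbf e_\tau,\mathbf e_\varrho$ be the corresponding unit vectors. The domain $\Omega$ is a sufficiently small ball about the origin, and $o(1)$ refers to $\tau\to0$.

\smallskip\noindent\textbf{First step: the construction.} Let $z(\tau)=\tau_+^{b+2}$. Let $\epsilon(\tau)=\exp(-\tau^{-b-1}/(b+1))$ for $\tau>0$, and $\epsilon(\tau)=0$ otherwise. Thus $\epsilon'=\epsilon/z$ for $\tau>0$. The horn is $\Gamma=\{\varrho<\epsilon(\tau)\}$, and the coefficient is $a=(\epsilon-\varrho)_+^\alpha$. For $\tau,\lambda>0$ put
\[
m=\epsilon^{-b},\qquad T=z\epsilon^{-b-1},\qquad P=T^{p-1}=z^{p-1}\epsilon^{2-n},\qquad\zeta(\tau,\lambda)=\min\big\{T,(P\lambda^{-\alpha})^{\frac1{q-1}}\big\}.
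\]
For small $\tau$ we have $1\le m\le T$. Define
\[
u=\begin{cases}
1-\tau+z\varrho^{-b}&\text{outside }\Gamma,\\[1mm]
1-\tau+z\epsilon^{-b}+\int_0^{\epsilon-\varrho}\zeta(\tau,\lambda)\dd\lambda&\text{in }\Gamma,
\end{cases}
\]
with $u=1-\tau$ for $\tau\le0$. This function is positive and locally Lipschitz in $\Omega\setminus\{0\}$, and its essential lower limit at the origin is $u(0)=1$.

Let $\Theta(y)=c_*\int_0^y\lambda^{n-2}(1-\lambda)_+^\alpha\dd\lambda$, with $c_*$ chosen so that $\Theta(1)=1$, and let $f(\tau)=1-\int_0^\tau z^{p-1}$. Put $\psi=f(\tau)\Theta(\varrho/\epsilon)$ for $\tau>0$ and $\psi=1$ for $\tau\le0$. Define
\[
V=-\mathbf e_\tau+\varrho^{2-n}\big(-\partial_\varrho\psi\,\mathbf e_\tau+\partial_\tau\psi\,\mathbf e_\varrho\big).
\]
Explicitly, with $Z=z\varrho^{-b-1}$, $y=\varrho/\epsilon$ and $U=c_*f\epsilon^{1-n}(1-y)^\alpha=c_*fam^{q-1}$,
\[
-V=\begin{cases}
\mathbf e_\tau+Z^{p-1}\mathbf e_\varrho&\text{outside }\Gamma,\\
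(1+U)\mathbf e_\tau+\big(Py^{2-n}\Theta(y)+y\epsilon'U\big)\mathbf e_\varrho&\text{in }\Gamma.
\end{cases}
\]
Note that $y^{2-n}\Theta(y)\approx y$ in $\Gamma$.

The field $V$ is integrable, locally bounded away from the origin, and divergence free off the axis. Since the axis has codimension at least $2$, $V$ is divergence free in $\Omega\setminus\{0\}$. On the boundary of a small cylinder $\{|\tau|<\delta,\ \varrho<\delta\}$, the outward flux of $V$ equals $-|\mathbb S^{n-2}|$, and the integral of $|V|$ stays bounded as $\delta\to0$. Therefore
\begin{equation}\label{dirac}
-\dv V=|\mathbb S^{n-2}|\,\delta_0.
\end{equation}

\noindent\textbf{Second step: compatibility.} We verify \eqref{compat} for $\xi_0=\nabla u$. Outside $\Gamma$ we have $a=0$ and $-\nabla u=(1-z'\varrho^{-b})\mathbf e_\tau+bZ\mathbf e_\varrho$. Moreover
\[
z'\varrho^{-b}=(b+2)\tau_+^{1/(b+1)}Z^{b/(b+1)}=o(1)(1+Z).
\]
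So \eqref{compat} holds there with $\Lambda=1+Z$.

In $\Gamma$ write $\zeta_0=\zeta(\tau,\epsilon-\varrho)$. Then $-\partial_\varrho u=\zeta_0$ and
\[
-\partial_\tau u=1+(b-z')m-\epsilon'\zeta_0-\int_0^{\epsilon-\varrho}\partial_\tau\zeta\dd\lambda.
\]
Here $0\le\epsilon'\zeta_0\le\epsilon'T=m$. Since $|\partial_\tau\zeta|\le C\zeta/z$, the absolute value of the last integral is at most
\[
Cm\int_0^1\min\Big\{1,\big(T^{q-p}\epsilon^\alpha\lambda^\alpha\big)^{-\frac1{q-1}}\Big\}\dd\lambda.
\]
This is $o(1)m$, because $T^{q-p}\epsilon^\alpha=z^{q-p}\epsilon^{-q}\to\infty$. As $b>1$, we conclude that $-\partial_\tau u\approx m$.

Take $\Lambda=\max\{m,\zeta_0\}$. We have $P\le h(x,\zeta_0)\le2P$ and $U\le Ch(x,m)$, so the first two inequalities in \eqref{compat} hold. For the third, note that
\[
V\cdot\nabla u\ge c\,(am^q+yP\zeta_0).
\]
If $am^{q-1}\ge P$, then $\Lambda=m$ and $G(x,m)\le2am^q$. If $am^{q-1}<P$, then $\Lambda=\zeta_0$ and $G(x,\zeta_0)\le2P\zeta_0$. In this second case $(1-y)^\alpha<z^{p-1}\epsilon$, so $y\ge\frac12$. This proves \eqref{compat}. Let $\A$ be the operator given by Lemma \ref{op}.

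\smallskip\noindent\textbf{Third step: the truncations.} Fix $k>0$. Since $z\epsilon^{-b}\to\infty$, the set $\{u<k\}$ does not meet $\Gamma$ near the origin. For fixed $\tau>0$,
\[
\int_{\{z\varrho^{-b}<k\}}Z^p\dd x'\le Ckz^{p-1}.
\]
Hence $\min\{u,k\}\in W^{1,G(\cdot)}_{\rm loc}(\Omega)$, and $V\chi_{\{u<k\}}\in L^{p/(p-1)}$ near the origin. Being a truncated solution, $\min\{u,k\}$ is a supersolution in $\Omega\setminus\{0\}$. A point has zero $p$-capacity, so it is a supersolution in $\Omega$.

Thus $u$ is a generalized supersolution with $u(0)=1$. Its measure is \eqref{dirac}, and $G(0,t)=t^p$ with $p<n$. Hence $\W(0,R)=\infty$. This proves Theorem \ref{sharp}(a) for $\theta\ge1$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $x_R=4R\mathbf e_\tau$ with $R$ small. The function $v=u-1+7R$ is a positive Lipschitz solution in $B(x_R,3R)$. As $R\to0$,
\[
\inf_{B(x_R,R)}v\le CR,\qquad v(x_R)\ge z(4R)\epsilon(4R)^{-b}\to\infty.
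\]
So for small $R$, \eqref{small} holds and the upper bound fails.

Now fix $R$. For $0<\lambda\le1$ define, on the correspondingly dilated sets,
\[
v_\lambda(x)=\lambda^{1-\theta}v(x/\lambda),\quad a_\lambda(x)=\lambda^{\theta(q-p)}a(x/\lambda),\quad\A_\lambda(x,\xi)=\lambda^{-\theta(p-1)}\A(x/\lambda,\lambda^\theta\xi).
\]
We have $a_\lambda(x)\le C(a_\lambda(y)+|x-y|^{\theta(q-p)})$, so the structural data are uniform in $\lambda$. On $B(\lambda x_R,\lambda R)$,
\[
\lambda R+\inf v_\lambda\le C\lambda^{1-\theta}R=CR^\theta(\lambda R)^{1-\theta},
\]
while $v_\lambda(\lambda x_R)=\lambda^{1-\theta}v(x_R)$. So $v_\lambda$ is again a counterexample. On the doubled ball, its $L^s$ norm is $O(\lambda^{1-\theta+n/s})$ and its Sobolev modular is $O(\lambda^{n-\theta p})$. It suffices to take $\lambda$ small.
\end{proof}

\begin{rma}
The intermediate result \cite[Theorem 5.10]{BK} states an upper bound under $(A_{1,n})$ alone. Its constant is said to depend on $u$ only through a normalized weak $L^{n(p-1)/(n-1)}$ norm. The solutions above satisfy $v\le CR(1+(R/\varrho)^b)$. So their $L^\gamma$ means are $O(R)$ for all $\gamma<(n-1)/b$, a range that includes $n(p-1)/(n-1)$. A bound on that norm is therefore not sufficient when \eqref{range} fails.
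\end{rma}

\subsection{The remaining examples}

\begin{proof}[Proof of Theorem \ref{sharp}(a) for $\theta<1$]
On the unit ball let $\alpha=\theta(q-p)$, $a(x)=|x|^\alpha$ and $\A(x,\xi)=(|\xi|^{p-2}+a(x)|\xi|^{q-2})\xi$. Put
\[
\gamma=\frac{q-p-\alpha}{q-1}\in(0,1),\qquad u(x)=\frac{1-|x|^\gamma}\gamma.
\]
The inward flux of $\A(x,\nabla u)$ through $\partial B(0,\rho)$ is
\[
|\mathbb S^{n-1}|\big(\rho^{n-p+\gamma(p-1)}+\rho^{n-p}\big).
\]
This is nondecreasing in $\rho$, because $p\le n$. Hence $u$ is a bounded supersolution of finite energy, and $\mu(B(0,\rho))\ge c\rho^{n-p}$. It follows that $\W(0,R)\ge c\int_0^R\rho^{-1}\dd\rho=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Let $\alpha=\theta(q-p)$ and
\[
E=\R\setminus\bigcup_{j\ge0}\big(-4^{-j},-\tfrac12\cdot4^{-j}\big),\qquad a(\tau)=\operatorname{dist}(\tau,E)^\alpha.
\]
With $h(\tau,t)=t^{p-1}+a(\tau)t^{q-1}$, solve
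\[
U'=h^{-1}(\tau,F),\qquad F'=h(\tau,U),\qquad U(-3)=F(-3)=M.
\]
Both functions increase. On an interval where $a$ is constant, $\int_0^Fh^{-1}-\int_0^Uh$ is conserved. So $U'$ is at most linear in $U$ there, and no blow-up occurs. In particular, the solution exists beyond $\tau=-1$.

Put $U_j=U(-4^{-j})$. As long as the solution exists, $F(-\frac12\cdot4^{-j})\ge c\,4^{-j(1+\alpha)}U_j^{q-1}$. Since $a=0$ on $[-\frac12\cdot4^{-j},-4^{-j-1}]$, we get
\[
U_{j+1}\ge c^{\,j+1}U_j^{(q-1)/(p-1)}.
\]
Fix $M$ so large that this recursion forces $U_j\to\infty$. Since $F$ is bounded as long as $U$ is, $U$ blows up at some $\tau_*\in(-1,0]$.

Given $\tau_1\in(-1,\tau_*)$, replace $a(\tau)$ by $a(\min\{\tau,\tau_1\})$. The solution is unchanged up to $\tau_1$, and now exists on $[-3,\infty)$. On $\Omega=B(x_0,2)$, with $x_0=(\tau_1,0,\dots,0)$, take the coefficient $a(x_1)$ and put
\[
u=(3+x_2)U(x_1),\qquad V=\big(F(x_1),\,(3-x_2)F'(x_1),\,0,\dots,0\big).
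\]
Then $\dv V=0$, and \eqref{compat} holds for $\xi_0=\nabla u$ with $\Lambda=\max\{U,U'\}$ and $C_*=6$. By Lemma \ref{op}, $u$ is a positive solution of an equation whose structural data do not depend on $\tau_1$. Finally, $\inf_{B(x_0,1)}u\le3U(-1)$, whereas $u(x_0)=3U(\tau_1)\to\infty$ as $\tau_1\uparrow\tau_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Baroni P.: Potential theory for double phase equations with measure data. (2026), arXiv:2611.22684
\bibitem{BCM} Baroni P., Colombo M., Mingione G.: Regularity for general functionals with double phase. Calculus of Variations and Partial Differential Equations. 57, article 62 (2018)
\bibitem{BS} Bella P., Sch\"affner M.: Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. Communications on Pure and Applied Mathematics. 74, 453--477 (2021)
\bibitem{BHHK} Benyaiche A., Harjulehto P., H\"ast\"o P., Karppinen A.: The weak Harnack inequality for unbounded supersolutions of equations with generalized Orlicz growth. Journal of Differential Equations. 275, 790--814 (2021). Numbering as in arXiv:2006.06276
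\bibitem{BK} Benyaiche A., Khlifi I.: Wolff potential estimates for supersolutions of equations with generalized Orlicz growth. (2020), arXiv:2009.04257
\bibitem{CGZ} Chlebicka I., Giannetti F., Zatorska-Goldstein A.: Wolff potentials and local behavior of solutions to elliptic problems with Orlicz growth and measure data. Advances in Calculus of Variations. 17, 1293--1321 (2024)
\bibitem{CKLZ} Chlebicka I., Kim M., Li Y., Zhang C.: Orlicz potential theory: balayage, Riesz measures, and very weak solutions. (2026), arXiv:2606.29912
\bibitem{CZ} Chlebicka I., Zatorska-Goldstein A.: Generalized superharmonic functions with strongly nonlinear operator. (2020), arXiv:2005.00118
\bibitem{HK} Haj\l asz P., Koskela P.: Sobolev met Poincar\'e. Memoirs of the American Mathematical Society. 145, no. 688 (2000)
\bibitem{HH} Harjulehto P., H\"ast\"o P.: Orlicz Spaces and Generalized Orlicz Spaces. Springer, Cham. (2019)
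\bibitem{HS} Hirsch J., Sch\"affner M.: Growth conditions and regularity, an optimal local boundedness result. Communications in Contemporary Mathematics. 23, article 2050029 (2021)
\bibitem{KM1} Kilpel\"ainen T., Mal\'y J.: Degenerate elliptic equations with measure data and nonlinear potentials. Annali della Scuola Normale Superiore di Pisa, Classe di Scienze. 19, 591--613 (1992)
\bibitem{KM2} Kilpel\"ainen T., Mal\'y J.: The Wiener test and potential estimates for quasilinear elliptic equations. Acta Mathematica. 172, 137--161 (1994)
\bibitem{KK} Korte R., Kuusi T.: A note on the Wolff potential estimate for solutions to elliptic equations involving measures. Advances in Calculus of Variations. 3, 99--113 (2010)
\bibitem{LMM} Lukkari T., Maeda F.Y., Marola N.: Wolff potential estimates for elliptic equations with nonstandard growth and applications. Forum Mathematicum. 22, 1061--1087 (2010)
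\bibitem{M} Mal\'y J.: Wolff potential estimates of superminimizers of Orlicz type Dirichlet integrals. Manuscripta Mathematica. 110, 513--525 (2003)
\bibitem{SSY} Savchenko M.O., Skrypnik I.I., Yevgenieva Y.A.: A note on the weak Harnack inequality for unbounded minimizers of elliptic functionals with generalized Orlicz growth. (2023), arXiv:2304.04499
\bibitem{SB} Skrypnik I.I., Buryachenko K.O.: Pointwise estimates of solutions to the double-phase elliptic equations. Journal of Mathematical Sciences. 222, 772--786 (2017)
\bibitem{TW} Trudinger N., Wang X.J.: On the weak continuity of elliptic operators and applications to potential theory. American Journal of Mathematics. 124, 369--410 (2002)

\end{thebibliography}
\end{document}
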